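\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Approximable algebras and nef b-divisors.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huayi Chen's approximable algebras are the graded algebras which satisfy Fujita
approximation. Maclean embedded them, over an algebraically closed field of
characteristic zero, in section rings of infinite divisors, and later showed that
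over $\mathbb C$ the classes of these divisors converge. We classify approximable
algebras over an arbitrary field. We first show that approximability is equivalent
to a growth bound on the Hilbert function, and also to being contained in the
section ring of an infinite divisor of finite degree. We then embed each
approximable algebra, without changing its volume, in the section ring of a
b-divisor, and show that this is its largest extension of the same volume. Finally,
we prove that the numerical class of this b-divisor determines the algebra up to a
natural asymptotic equivalence, and that the classes which occur are exactly the
nef and big b-divisor classes.
\end{abstract}
\maketitle

\section{Introduction}
The section ring of a big line bundle on a projective variety need not be finitely
generated. Fujita's approximation theorem \cite{Fuj} makes up for this: finitely
generated subalgebras account for an arbitrarily large proportion of the sections.
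Lazarsfeld and Musta\c{t}\u{a} \cite{LM} and Kaveh and Khovanskii \cite{KK}
extended the theorem to graded linear series by means of Newton--Okounkov bodies.
Graded linear series over arbitrary fields were then treated by Cutkosky
\cite{Cut1} and by Chen and Ikoma \cite{CI}.

In his work on arithmetic Fujita approximation \cite{Chen}, Chen turned the
conclusion of the theorem into a definition. Let $k$ be any field. By a
\emph{graded domain} we mean an integral graded $k$-algebra
$\B=\bigoplus_{m\ge0}B_m$ with $B_0=k$ and $B_m\neq0$ for all large $m$. We write
$B_p^n$ for the image of $\operatorname{Sym}^nB_p$ in $B_{np}$.

\begin{defn}
A graded domain $\B$ is approximable if every $B_m$ is finite dimensional and
\[
\lim_{p\to\infty}\ \liminf_{n\to\infty}\frac{\dim B_p^n}{\dim B_{np}}=1 .
\]
\end{defn}

Chen asked whether such an algebra must be contained in the section ring of a big
line bundle, and Maclean \cite{M1} showed that it need not be. She proved in
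\cite{M2} that, for $k$ algebraically closed of characteristic zero, it is
contained in the section ring $R(X,D)$ of an infinite divisor $D=\sum a_iD_i$ with
$a_i\to0$ on a smooth projective variety $X$. She also proved that if
$\sum a_i[D_i]$ converges to a big class, then the full-dimensional subalgebras of
$R(X,D)$ are approximable. In \cite{M3} she showed that for $k=\mathbb C$ the class
of the divisor attached to an approximable algebra does converge.

These results leave three problems. The first is to remove the restrictions on the
field and on the subalgebra. The second is that $R(X,D)$ may have larger volume
than $\B$, so that the embedding loses the invariant which approximability
concerns. The third is to determine which geometric data occur and how much of $\B$
they remember. We treat them in turn.

Let $K(\B)$ be the field of quotients of homogeneous elements of $\B$ of equal
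degree. An infinite divisor $\sum a_iD_i$ on a normal projective variety will be
called \emph{summable} if only finitely many $a_i$ are negative and
$\sum a_i\deg D_i<\infty$. A \emph{model} of a field is a normal projective
$k$-variety with that function field.

\begin{thm}\label{A}
Let $\B$ be a graded domain over any field $k$. The following are equivalent.
\begin{enumerate}
\item $\B$ is approximable.
\item The transcendence degree $d$ of $K(\B)$ over $k$ is finite, and
$\liminf_m \dim B_m/m^d<\infty$.
\item $\B$ is a graded subalgebra of $R(X,D)$ for some summable divisor $D$ on a
normal projective variety $X$, of any dimension.
\item $K(\B)$ is finitely generated over $k$, and every model $X$ of $K(\B)$
carries a summable divisor $D$ with $\B\subset R(X,D)$.
\end{enumerate}
In particular, every graded domain which is a graded subalgebra of an approximable
algebra is approximable.
\end{thm}

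For such an algebra the \emph{volume} $\vol(\B)=\lim_m d!\dim B_m/m^d$ exists and
is finite and positive. We shall see that it is in general impossible to choose a
model $X$ and a divisor $D$ in (4) with $\vol R(X,D)=\vol(\B)$. One must use all
models at once, that is, a b-divisor in the sense of Shokurov \cite{Sh}. Our
b-divisors may have infinitely many components on each model; see Section 2 for
the definitions.

\begin{thm}\label{B}
Let $\B$ be an approximable algebra with $d\geq1$, and put $K=K(\B)$. There is a
smallest b-divisor $\D(\B)$ of $K$ whose section ring $\widehat\B=R(\D(\B))$
contains $\B$. Its trace $\D(\B)_X$ on each model $X$ is summable, and the
following hold.
\begin{enumerate}
\item $\dim\widehat B_m/\dim B_m\to1$. More precisely,
\[
\vol(\B)=\vol(\widehat\B)=\inf_X\vol R(X,\D(\B)_X).
\]
\item Every graded domain $\C\supset\B$ with $\dim C_m/\dim B_m\to1$ satisfies
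$K(\C)=K$ and $\C\subset\widehat\B$.
\item The b-divisors of $K$ which arise in this way are exactly the limits of
increasing sequences of big semiample b-divisors which have summable trace on some
model.
\end{enumerate}
\end{thm}

To compare two algebras with the same field $K$, we regard their graded pieces as
subspaces of $K$. Write $\B\precsim\C$ if for every $\eps>0$ and every large enough
$m$ there is a $g\in K^\times$ such that
\[
g\,B_m\subset C_{\lfloor(1+\eps)m\rfloor}.
\]
Call $\B$ and $\C$ \emph{asymptotically equivalent} if $\B\precsim\C$ and
$\C\precsim\B$. Let $\alpha(\B)$ be the numerical class of $\D(\B)$. Nef and big
b-divisor classes, studied in characteristic zero by Dang and Favre \cite{DF}, are
recalled in Section 6.

\begin{thm}\label{C}
Let $K$ be a finitely generated extension of any field $k$, of transcendence degree
$d\ge1$. Let $\B$ and $\C$ range over the approximable algebras with field $K$.
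\begin{enumerate}
\item The classes $\alpha(\B)$ are exactly the nef and big b-divisor classes of
$K$, and $\vol(\B)=\vol\alpha(\B)$.
\item $\B\precsim\C$ if and only if $\alpha(\C)-\alpha(\B)$ is pseudoeffective.
\item $\alpha(\B)=\alpha(\C)$ if and only if $\dim(B_mV^m)/\dim(C_mV^m)\to1$ for
every non-zero finite dimensional subspace $V\subset K$.
\end{enumerate}
Thus $\alpha$ is an order isomorphism from the set of approximable algebras with
field $K$, modulo asymptotic equivalence, onto the cone of nef and big b-divisor
classes.
\end{thm}

As an application, we show in Section 7 that Chen's question has a negative answer
even up to asymptotic equivalence.

Several ingredients have precedents. We count sections with a valuation as in
\cite{LM,KK,Cut1}. When $k$ is algebraically closed and $K(\B)$ is finitely
generated, the equivalence of (1) and (2) in Theorem \ref{A} is close to the
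semigroup theorems of \cite{KK}. For finite $D$, the implication from (3) to (1)
is essentially \cite[Theorem 5.2]{CI}. Theorem \ref{B} is related to Jow's formula
for the volume of a graded linear series \cite{Jow}, to the results of Fulger,
Koll\'ar and Lehmann on divisors of equal volume \cite{FKL}, and to the saturation
of filtrations of local rings due to Blum, Liu and Qi \cite{BLQ}. The estimate
behind Theorems \ref{B} and \ref{C} is a weak form of the Diskant inequality of
Boucksom, Favre and Jonsson \cite{BFJ}, which Cutkosky extended to all fields
\cite{Cut2}.

\section{Notation and preliminary results.}
\subsection{Graded domains.}
Let $\B$ be a graded domain and $K=K(\B)$. Fix $m_0\geq 1$ such that $B_m\ne0$ for
$m\ge m_0$, and let $t$ be the quotient of a non-zero element of $B_{m_0+1}$ by one
of $B_{m_0}$. We identify $B_m$ with the subspace $t^{-m}B_m$ of $K$. Another
choice of $t$ multiplies $B_m$ by $g^m$ for some $g\in K^\times$, and changes the
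divisors constructed below by a principal divisor.

For subspaces $V,V'\subset K$, let $VV'$ be the span of the products of their
elements. Write $V\sqsubset V'$ if $gV\subset V'$ for some $g\in K^\times$. We say
that $V$ \emph{generates} $K$ if the quotients of its non-zero elements generate
$K$ over $k$. Multiplying by a non-zero element of $B_{m-np}$, we get
\begin{equation}\label{shift}
B_p^n\sqsubset B_m\qquad\text{whenever }m\ge np+m_0 .
\end{equation}
Taking a common denominator, we get for each finite dimensional $V\subset K$
\begin{equation}\label{absorb}
V\sqsubset B_c\qquad\text{for all large }c .
\end{equation}

\subsection{Divisors.}
Varieties are integral, but need not be geometrically integral. Let $X$ be a normal
projective variety of dimension $d\ge1$, and let $N^1(X)$ be its real
N\'eron--Severi space. We write $\gamma\preceq\gamma'$ if $\gamma'-\gamma$ is
pseudoeffective. We use the following standard facts; see \cite[Chapters 1, 2]{Laz},
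and \cite[Sections 2, 3]{Cut2} for arbitrary fields.
\begin{enumerate}
\item[(F1)] The product of a pseudoeffective class with $d-1$ nef classes is
non-negative. In particular $A^d\le A^{d-1}\cdot P\le P^d$ if $A\preceq P$ are nef.
\item[(F2)] The volume is a continuous function on $N^1(X)$, homogeneous of degree
$d$, non-decreasing for $\preceq$, and invariant under birational pull-back. It is
positive exactly on the big cone, which is the interior of the pseudoeffective
cone. If $A$ is nef then $\vol A=A^d$. If $L$ is a big $\Q$-Cartier divisor, then
$H^0(X,\lfloor mL\rfloor)$ is non-zero and generates $k(X)$ for all large $m$.
\item[(F3)] If $\gamma\cdot H^{d-1}=0$ for every ample $H$, then $\gamma=0$.
\end{enumerate}
The last fact is clear for $d=1$. For $d\geq2$, multilinearity gives
$\gamma^2\cdot H^{d-2}=0$ as well, and the Hodge index theorem
\cite[Theorem 9.6.3]{Kl} applies to the components of $X_{\bar k}$, which are
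Galois conjugate.

Fix an ample $H$ and write $\deg_H\gamma=\gamma\cdot H^{d-1}$. By (F1) and (F3),
$\deg_H$ is positive on non-zero pseudoeffective classes. By compactness there is a
constant $c_H$ such that
\begin{equation}\label{norm}
\|\gamma\|\le c_H\deg_H\gamma\qquad\text{for all }\gamma\succeq0 .
\end{equation}

An \emph{infinite divisor} is a formal real combination $D=\sum a_iD_i$ of at most
countably many distinct prime divisors. We put $\deg_HD=\sum a_i\deg_HD_i$.
Summability does not depend on $H$. If $X$ is $\Q$-factorial and almost all $a_i$
are non-negative, then by \eqref{norm} it is equivalent to convergence of
$\sum a_i[D_i]$ in $N^1(X)$. We set
\[
H^0(X,D)=\{f\in k(X)^\times:\dv f+D\ge0\}\cup\{0\},\qquad
R(X,D)=k\oplus\bigoplus_{m\ge1}H^0(X,mD).
\]
The same notation is used when $\dim X=0$, in which case $D=0$.

A \emph{polarisation} of $X$ is a Cartier divisor $H$ with
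$\mathcal O_X(H)\simeq\pi^*\mathcal O(1)$ for a finite surjective morphism
$\pi:X\to\PP^d$. By graded Noether normalisation, every ample divisor has a
multiple which is a polarisation.

\begin{lemma}\label{hyp}
Let $H$ be a polarisation, $G$ a finite effective integral divisor, and
$n\ge\deg_HG$ an integer. Then $G\le nH+\dv g$ for some $g\in k(X)^\times$. Hence
$H^0(X,G'+G)\sqsubset H^0(X,G'+nH)$ for every divisor $G'$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{hyp}]
Write $G=\sum a_iG_i$ with $G_i$ prime. By the projection formula, the hypersurface
$\pi(G_i)$ is defined by a form $F_i$ of degree at most $\deg_HG_i$. Multiply
$\prod F_i^{a_i}$ by a power of a linear form to get a form of degree $n$. Its
pull-back is a non-zero section of $\mathcal O_X(nH)$ with divisor at least $G$.
\end{proof}

\subsection{b-divisors.}
Let $K/k$ be finitely generated of transcendence degree $d\geq1$. We identify prime
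divisors on different models of $K$ when they define the same valuation. A
\emph{b-divisor} $\D$ assigns a real number $\ord_E\D$ to each such prime divisor
$E$. Inequalities, maxima and limits of b-divisors are taken coefficient by
coefficient. The \emph{trace} of $\D$ on a model $X$ is the formal sum
$\D_X=\sum_{E\subset X}(\ord_E\D)E$. We set
\[
H^0(\D)=\{f\in K^\times:\ord_Ef+\ord_E\D\ge0\text{ for all }E\}\cup\{0\}
\]
and $R(\D)=k\oplus\bigoplus_{m\ge1}H^0(m\D)$.

A $\Q$-Cartier $\Q$-divisor on a model $X$ defines, by pull-back, a \emph{Cartier
b-divisor}, said to be \emph{determined} on $X$. We denote both by the same letter.
Intersection numbers, volumes and positivity properties of Cartier b-divisors,
including the relation $\preceq$, are computed on any model on which they are
determined. If $A$ is determined on $X$ and $P$ is any Cartier b-divisor, then
$A^{d-1}\cdot P=A^{d-1}\cdot P_X$ by the projection formula.

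For a non-zero finite dimensional $V\subset K$, define $M(V)$ by
\[
\ord_EM(V)=-\min_{f\in V\setminus0}\ord_Ef .
\]
Thus $V\subset H^0(\D)$ if and only if $M(V)\le\D$. On a model where the fractional
ideal generated by $V$ is invertible, $M(V)$ is determined by a Cartier divisor
globally generated by $V$. Such a model is obtained by a normalised blow-up. We have
\begin{gather*}
M(VV')=M(V)+M(V'),\qquad M(gV)=M(V)-\dv g,\\
M(V+V')=\max\bigl(M(V),M(V')\bigr).
\end{gather*}
The \emph{semiample} b-divisors are exactly those of the form $M(V)/r$ with $r$ a
positive integer. They are nef. They are stable under positive rational multiples,
under addition of principal $\Q$-divisors and, by the last formula, under finite
maxima.

\section{Valuations and the growth of the Hilbert function.}
In this section we prove that conditions (1) and (2) of Theorem \ref{A} are
equivalent. The main point is the following inequality, in which $W$ does not
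depend on $V$.

\begin{lemma}\label{W}
Let $K/k$ be finitely generated of transcendence degree $d\geq0$. There is a finite
dimensional subspace $W\subset K$ such that
\[
\dim\,(VW)^n\ge n^d\dim V
\]
for every finite dimensional $V\subset K$ and every $n\ge1$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{W}]
Choose a transcendence basis $x_1,\dots,x_d$, and extend the lexicographic monomial
valuation of $k(x_1,\dots,x_d)$ to a valuation $\nu$ of $K$. The ramification index
and the residue degree are finite. So the value group can be identified with $\Z^d$
as a group, and the residue field $\kappa$ has finite degree $r$ over $k$.

Choose $z_1,\dots,z_d\in K$ whose values are the standard basis of $\Z^d$. Choose
$u_1=1,u_2,\dots,u_r$ of value zero whose residues form a $k$-basis of $\kappa$.
Let $W$ be spanned by the elements $u_jz^a$ with $a\in\{0,1\}^d$.

Let $\Gamma=\nu(V\setminus0)$, and for each $\gamma\in\Gamma$ choose
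$f_\gamma\in V$ of value $\gamma$. Each graded piece of the filtration of $V$ by
$\nu$ embeds in $\kappa$, so $\dim V\le r\,\#\Gamma$. The space $(VW)^n$ contains
the $rn^d\,\#\Gamma$ elements
\[
f_\gamma^n\,z^a\,u_j,\qquad \gamma\in\Gamma,\quad a\in\{0,\dots,n-1\}^d,\quad
1\le j\le r .
\]
They are linearly independent. Indeed, a non-trivial $k$-linear combination of
those with given $(\gamma,a)$ has value $n\gamma+a$, and these values are pairwise
distinct.
\end{proof}

For $V\neq0$ finite dimensional, the Hilbert polynomial of $\bigoplus_nV^n$ has
degree at most $d$. We may therefore put
\[
e(V)=\lim_n d!\,\dim V^n/n^d .
\]
Clearly $e(V^n)=n^de(V)$, and $V\sqsubset V'$ implies $e(V)\le e(V')$. Lemma
\ref{W} gives $d!\dim V\le e(VW)$.

\begin{prop}\label{fujita}
Let $\B$ be a graded domain with finite dimensional pieces, such that $K(\B)$ is
finitely generated of transcendence degree $d$. Let $v$ be the supremum of
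$e(B_p)/p^d$ over all $p\geq1$ with $B_p\ne0$. Then $0<v\le\infty$ and
\[
\lim_m\frac{d!\dim B_m}{m^d}=\lim_m\frac{e(B_m)}{m^d}=v .
\]
\end{prop}
\begin{proof}[Proof of Proposition \ref{fujita}]
Fix $p$ with $B_p\neq0$, and for large $m$ put $n=\lfloor(m-m_0)/p\rfloor$. By
\eqref{shift}, $\dim B_m\ge\dim B_p^n$ and $e(B_m)\ge n^de(B_p)$. Both sequences
therefore have lower limit at least $e(B_p)/p^d$, and hence at least $v$. The
second sequence is bounded by $v$. For the first, choose $c\geq1$ with
$W\sqsubset B_c$. Then for $m\geq m_0$
\[
d!\dim B_m\le e(B_mW)\le e(B_{m+c})\le v\,(m+c)^d .
\]
This gives the required upper bound and shows that $v>0$.
\end{proof}

\begin{prop}\label{growth}
Conditions (1) and (2) of Theorem \ref{A} are equivalent. They imply that $K(\B)$
is finitely generated and that $0<\vol(\B)<\infty$.
\end{prop}
\begin{proof}[Proof of Proposition \ref{growth}]
Assume (1), and choose $p\geq m_0$ with $\dim B_{np}\le2\dim B_p^n$ for large $n$.
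Let $\delta$ be the transcendence degree of the subfield generated by quotients of
elements of $B_p$. Then $\dim B_{np}=O(n^\delta)$. Suppose that
$x_1,\dots,x_s\in K(\B)$ are algebraically independent. By \eqref{absorb},
$\langle1,x_1,\dots,x_s\rangle\sqsubset B_{cp}$ for some $c\geq1$, so
$\binom{n+s}{s}\le\dim B_{ncp}$ for all $n$. Hence $s\le\delta$. Thus $d=\delta$,
and (2) holds.

Assume (2). By \eqref{shift}, every $B_m$ is finite dimensional. Let
$x_1,\dots,x_d$ be a transcendence basis, put $U=\langle1,x_1,\dots,x_d\rangle$,
and fix $q\geq1$ with $U\sqsubset B_q$. Let $T$ be spanned by $r$ elements of
$K(\B)$ which are linearly independent over $k(x_1,\dots,x_d)$, and choose $c$ with
$T\sqsubset B_c$. For large $m$ and $n=\lfloor(m-c-m_0)/q\rfloor$ we have
$TU^n\sqsubset B_m$. Since $\dim TU^n=r\binom{n+d}{d}$, we obtain
\[
r\le d!\,q^d\liminf_m\frac{\dim B_m}{m^d}.
\]
So $K(\B)$ is finite over $k(x_1,\dots,x_d)$. Proposition \ref{fujita} now applies,
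and $v$ is finite by (2). Therefore
\[
\lim_n\frac{\dim B_p^n}{\dim B_{np}}=\frac{e(B_p)}{p^d\,v},
\]
which tends to $1$ as $p\to\infty$.
\end{proof}

\section{Construction of the b-divisor $\D(\B)$.}
Let $\B$ be approximable, with $d\ge1$ and field $K$. For $m\geq1$ with $B_m\ne0$,
put
\[
Q_m=Q_m(\B)=\frac1mM(B_m).
\]
Since $B_m^n\subset B_{nm}$, we have $Q_m\le Q_{nm}$.

\begin{defn}
The b-divisor of $\B$ is $\D(\B)=\sup_mQ_m=\lim_jQ_{j!}$.
\end{defn}

Its coefficients are finite by Proposition \ref{degree} below. By construction, it
is the smallest b-divisor $\D$ with $\B\subset R(\D)$.

\begin{lemma}\label{self}
We have $\vol(\B)=\lim_mQ_m^d=\sup_mQ_m^d$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{self}]
By \eqref{absorb}, $B_m$ generates $K$ for large $m$. It then defines a birational
morphism from a suitable model onto $\operatorname{Proj}\bigoplus_nB_m^n$, and
$\mathcal O(1)$ pulls back to $\mathcal O(M(B_m))$. Hence $e(B_m)=M(B_m)^d$, and
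the first equality follows from Proposition \ref{fujita}. The second holds because
$Q_m^d\le Q_{nm}^d$ by (F1).
\end{proof}

\begin{prop}\label{degree}
Let $H$ be a polarisation of a model $X$ of $K$, and choose $c$ with
$H^0(X,H)\sqsubset B_c$. Then $\D(\B)_X$ is summable, and
\[
\deg_H\D(\B)_X\le c^{d-1}\vol(\B).
\]
\end{prop}
\begin{proof}[Proof of Proposition \ref{degree}]
As $H=M(H^0(X,H))$, we have $H\preceq cQ_c\le cQ_m$ whenever $c$ divides $m$. By
(F1) and Lemma \ref{self},
\[
\deg_H(Q_m)_X=Q_m\cdot H^{d-1}\le c^{d-1}Q_m^d\le c^{d-1}\vol(\B).
\]
The finite divisors $(Q_{j!})_X$ increase to $\D(\B)_X$. So $\D(\B)_X$ has
countable support and finitely many negative coefficients, and the bound on its
degree follows by monotone convergence.
\end{proof}

\begin{rem}
Equality holds for $\B=R(X,H)$ and $c=1$. The divisor of \cite{M2} is the positive
part of $\D(\B)_X$, so by \eqref{norm} the proposition contains the main theorem of
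\cite{M3}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{A}]
Conditions (1) and (2) are equivalent by Proposition \ref{growth}. They imply (4),
by Proposition \ref{degree} if $d\geq1$ and with $D=0$ if $d=0$. Clearly (4)
implies (3).

Assume (3), and put $n=\dim X$. Since $K(\B)\subset k(X)$, we have $d\le n$.
Condition (2) is clear if $n=0$, so let $n\geq1$ and let $H$ be a polarisation.
Choose $y_1,\dots,y_{n-d}\in k(X)$ algebraically independent over $K(\B)$, and put
$U=\langle1,y_1,\dots,y_{n-d}\rangle$. Let $D'$ be the positive part of
$D+M(U)_X$. It is summable, so $\lfloor mD'\rfloor$ is a finite divisor. By Lemma
\ref{hyp},
\[
B_mU^m\subset H^0(X,\lfloor mD'\rfloor)\sqsubset
H^0\bigl(X,\lceil m\deg_HD'\rceil H\bigr).
\]
The last space has dimension $O(m^n)$. Since $B_m$ lies in a one-dimensional
$K(\B)$-subspace of $k(X)$, the first has dimension
$\binom{m+n-d}{n-d}\dim B_m$. Hence $\dim B_m=O(m^d)$, which gives (2).

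The last assertion holds because condition (3) passes to subalgebras.
\end{proof}

\section{The section ring of $\D(\B)$.}
From now on $K/k$ is finitely generated of transcendence degree $d\ge1$, the letter
$\eps$ denotes a positive rational number, and
\[
\eta(\eps)=\frac{\eps^d}{d(1+\eps)^{d-1}} .
\]
The following lemma turns closeness of intersection numbers into closeness of
classes. It is the form of the Diskant inequality \cite{BFJ,Cut2} that we need. We
prove it directly, by the method used for Siu's inequality in
\cite[Theorem 2.2.15]{Laz}.

\begin{lemma}\label{stab}
Let $A\le P$ be semiample b-divisors with
$A^{d-1}\cdot P<(1+\eta(\eps))A^d$. Then $(1+\eps)A-P$ is big.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{stab}]
After multiplying both by the same integer, we may assume that $A$ and $P$ are
globally generated Cartier divisors on a model $X$. Then $G=P-A$ is an effective
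Cartier divisor. Let $n$ be such that $\eps n$ is an integer, and let $0\le j<n$.
The divisor
\[
(1+\eps)nA-(\eps nA-jG)=(n-j)A+jP
\]
is globally generated. After extending $k$ to an infinite field, which does not
change $h^0$, it has a section vanishing at no associated point of $G$. Hence
\[
h^0(G,\eps nA-jG)\le h^0(G,(1+\eps)nA).
\]
The exact sequences
\[
0\to\mathcal O_X(\eps nA-(j+1)G)\to\mathcal O_X(\eps nA-jG)\to
\mathcal O_G(\eps nA-jG)\to0
\]
and asymptotic Riemann--Roch for the nef divisor $A$ on $X$ and on $G$ now give
\begin{align*}
h^0(X,n(\eps A-G))&\ge h^0(X,\eps nA)-n\,h^0(G,(1+\eps)nA)\\
&=\frac{n^d}{d!}\Bigl(\eps^dA^d-d(1+\eps)^{d-1}A^{d-1}\cdot G\Bigr)+o(n^d).
\end{align*}
The bracket is positive by hypothesis, and $\eps A-G=(1+\eps)A-P$.
\end{proof}

Let $\B$ be approximable with field $K$. By Lemma \ref{self}, for given $\eps$ and
all large $p$ we have
\begin{equation}\label{choice}
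\vol(\B)<(1+\eta(\eps))\,Q_p^d .
\end{equation}

\begin{prop}\label{upper}
Let $p$ satisfy \eqref{choice}, and let $X$ be a model on which $Q_p$ is
determined. Every semiample b-divisor $P$ with $P_X\le\D(\B)_X$ satisfies
$P\preceq(1+\eps)Q_p$.
\end{prop}
\begin{proof}[Proof of Proposition \ref{upper}]
Replacing $P$ by $\max(P,Q_p)$, we may assume that $Q_p\le P$. Since
$Q_p^{d-1}\cdot E\ge0$ for every prime divisor $E\subset X$, monotone convergence
and (F1) give
\[
Q_p^{d-1}\cdot P=Q_p^{d-1}\cdot P_X\le Q_p^{d-1}\cdot\D(\B)_X
=\lim_jQ_p^{d-1}\cdot Q_{j!}\le\vol(\B).
\]
Now apply Lemma \ref{stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The assertions preceding (1) were proved in Section 4. In the proofs of (1) and (2)
we fix $\eps$ and choose $p$ as in \eqref{choice}.

(1) For every model $X$ we have $\B\subset\widehat\B\subset R(X,\D(\B)_X)$. These
algebras have field $K$ and are approximable by Theorem \ref{A}. Take $X$ as in
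Proposition \ref{upper} and put $\C=R(X,\D(\B)_X)$. The proposition gives
$Q_m(\C)\preceq(1+\eps)Q_p$ for all large $m$. By (F1) and Lemma \ref{self},
\[
\vol(\C)\le(1+\eps)^dQ_p^d\le(1+\eps)^d\vol(\B).
\]
As $\eps$ is arbitrary, (1) follows.

(2) Suppose that $w\in K(\C)\setminus K$. Then $\langle1,w\rangle\sqsubset C_c$ for
some $c$, so $\dim C_{m+c}\ge2\dim B_m$ for all $m$. This contradicts
$\dim C_{m+c}\sim\dim B_{m+c}\sim\dim B_m$. Hence $K(\C)=K$, and $\C$ is
approximable by Theorem \ref{A}, with $\vol(\C)=\vol(\B)$. We use the same $t$ for
both algebras.

If $p$ divides $m$, then $Q_p\le Q_m(\C)$ and
$Q_p^{d-1}\cdot Q_m(\C)\le Q_m(\C)^d\le\vol(\B)$. So $Q_m(\C)\preceq(1+\eps)Q_p$ by
Lemma \ref{stab}. For any ample divisor $H$ on any model $Y$, it follows that
\[
\deg_H\D(\C)_Y\le(1+\eps)\deg_H(Q_p)_Y\le(1+\eps)\deg_H\D(\B)_Y .
\]
Letting $\eps\to0$, we find that the effective divisor $\D(\C)_Y-\D(\B)_Y$ has
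degree zero, so it vanishes. Thus $\D(\C)=\D(\B)$ and $\C\subset\widehat\B$.

(3) The b-divisor $\D(\B)$ is the increasing limit of the $Q_{j!}$, which are big
for large $j$. Conversely, let $\D$ be the limit of an increasing sequence of big
semiample b-divisors $A_j$, and suppose that $\D_X$ is summable for some $X$. By
(F2) applied to $A_1$, the algebra $\C=R(\D)$ is a graded domain with field $K$. It
lies in $R(X,\D_X)$, so it is approximable, and $\D(\C)\le\D$. Writing
$A_j=M(V)/r$, we have $V\subset C_r$, so $A_j\le Q_r(\C)\leq\D(\C)$. Hence
$\D(\C)=\D$.
\end{proof}

\section{Classification by numerical classes.}
\subsection{b-divisor classes.}
In characteristic zero, b-divisor classes are defined using smooth models. In
general $\Q$-factorial models serve the same purpose. Their existence is a
consequence of de Jong's theorem on Galois alterations; a similar argument is used
in \cite{KW}.

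\begin{lemma}\label{Qfact}
Every model $X$ of $K$ is dominated by a $\Q$-factorial model.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{Qfact}]
In characteristic zero, resolve the singularities. In positive characteristic, by
\cite[Theorem 5.13 and Corollary 5.15]{dJ} (see also \cite{KW}), there are a
regular projective variety $Y$, a finite group $G$ acting on $Y$, and a
$G$-invariant generically finite surjection $Y\to X$ such that $k(Y)^G$ is purely
inseparable over $K$. The quotient $Z=Y/G$ is normal, projective and
$\Q$-factorial. Choose a power $q$ of the characteristic with $k(Z)^q\subset K$.

Let $X'$ be the topological space of $Z$ with the sheaf $\mathcal O_Z\cap K$. For
each affine open $\operatorname{Spec}S\subset Z$ we have
$k[S^q]\subset S\cap K\subset S$, and $S$ is finite over the finitely generated
algebra $k[S^q]$. So $S\cap K$ is a normal finitely generated $k$-algebra with
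fraction field $K$, and its formation commutes with localisation. Thus $X'$ is a
normal variety with function field $K$, the map $Z\to X$ factors through $X'$, and
$Z\to X'$ is a finite universal homeomorphism. In particular $X'$ is proper.

If $L$ is a Cartier divisor on $Z$, the $q$-th powers of its local equations define
a Cartier divisor on $X'$ which pulls back to $qL$. Taking $L$ ample shows that
$X'$ is projective. Taking for $L$ a multiple of a prime divisor shows that $X'$ is
$\Q$-factorial.
\end{proof}

For the rest of this section, models are $\Q$-factorial. They form a directed
system by the lemma. If $Y$ dominates $X$, push-forward of divisors induces a map
$N^1(Y)\to N^1(X)$, by (F3) and the projection formula. This map preserves
pseudoeffectivity.

\begin{defn}
A b-divisor class is an element $\alpha=(\alpha_X)$ of $\varprojlim_XN^1(X)$, which
carries the inverse limit topology. It is pseudoeffective if every $\alpha_X$ is.
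It is nef if it lies in the closure of the set of classes of nef Cartier
b-divisors. The volume of a nef class is $\vol\alpha=\inf_X\vol\alpha_X$, and the
class is big if its volume is positive.
\end{defn}

We again write $\preceq$ for the pseudoeffective order, which is antisymmetric by
\eqref{norm}. It suffices to check $\preceq$ on the models dominating a given one.
Since nef divisors are limits of ample ones, every nef class lies in the closure of
the set of classes of semiample b-divisors.

A b-divisor $\D$ with summable traces has a class $[\D]$, by \eqref{norm}. If
Cartier b-divisors $A_j$ increase to $\D$, then $[A_j]\to[\D]$ for the same reason.
We put $\alpha(\B)=[\D(\B)]$.

A class $\gamma\in N^1(X)$ defines by pull-back a b-divisor class
$\overline\gamma$. If $P=M(V)/r$, then $\dv f+rP_X\ge0$ on $X$ for all non-zero
$f\in V$. Pulling back these inequalities shows that $P$ is at most the Cartier
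b-divisor determined by $P_X$. Passing to the limit, we obtain for every nef class
$\alpha$
\begin{equation}\label{neg}
\alpha\preceq\overline{\alpha_Y}\preceq\overline{\alpha_X}
\qquad\text{whenever $Y$ dominates $X$.}
\end{equation}
In particular $\vol[P]=P^d$ for semiample $P$.

\subsection{Uniform approximation of nef and big classes.}
\begin{lemma}\label{two}
Let $\gamma\in N^1(X)$, and let $A$ and $P$ be semiample b-divisors with
$[A]\preceq\overline\gamma$ and $[P]\preceq\overline\gamma$. If
$\vol\gamma<(1+\eta(\eps))A^d$, then $P\preceq(1+\eps)A$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{two}]
By (F2) there is a $\Q$-divisor $L$ on $X$ such that $[L]-\gamma$ is ample and
$\vol L<(1+\eta(\eps))A^d$. Both $L-A$ and $L-P$ are big. After adding principal
$\Q$-divisors to $A$ and $P$, we may therefore assume that $A\le L$ and $P\le L$.
The b-divisor $N=\max(A,P)$ is semiample and satisfies $A\le N\le L$. Hence
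$A^{d-1}\cdot N\le N^d\le\vol L$, and Lemma \ref{stab} gives
$P\le N\preceq(1+\eps)A$.
\end{proof}

In characteristic zero, the next statement can be deduced from the approximation
theorem and Diskant inequality of \cite{DF}, which rest on multiplier ideals. The
proof below works over any field. It also shows that, for nef classes, our notion
of bigness agrees with that of \cite{DF}, namely domination of a big Cartier class.

\begin{prop}\label{sandwich}
Let $\alpha$ be a nef and big b-divisor class. For every $\eps$ there is a big
semiample b-divisor $A$ with
\[
(1+\eps)^{-1}[A]\preceq\alpha\preceq(1+\eps)^2[A].
\]
\end{prop}
\begin{proof}[Proof of Proposition \ref{sandwich}]
Choose $v>0$ with $v<\vol\alpha<(1+\eta(\eps))v$, and then a model $X$ with
$\vol\alpha_X<(1+\eta(\eps))v$.

Let $Y$ dominate $X$. Since $\vol\alpha_Y>v$, there is a $\Q$-divisor $L$ on $Y$
with $\alpha_Y-[L]$ ample and $\vol L>v$. Lemma \ref{self}, applied to $R(Y,L)$,
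gives a semiample b-divisor $A^{(Y)}\le L$ with $(A^{(Y)})^d>v$. By \eqref{neg},
\[
[A^{(Y)}]\preceq\overline{\alpha_Y}\preceq\overline{\alpha_X}.
\]
We take $A=A^{(X)}$ and check both inequalities on each $Y$ dominating $X$.

Apply Lemma \ref{two} to $\gamma=\alpha_X$, with $A^{(Y)}$ and $A$ in the roles of
$A$ and $P$. We get $A\preceq(1+\eps)A^{(Y)}$, and so
$[A]_Y\preceq(1+\eps)\alpha_Y$.

Since $\alpha$ is nef, there are semiample b-divisors $P_i$ with
$[P_i]_Y\to\alpha_Y$. Since $\alpha_Y$ is big, $[P_i]_Y\preceq(1+\eps)\alpha_Y$ for
large $i$. Applying \eqref{neg} to $[P_i]$ and to $\alpha$, we get
$[P_i]\preceq(1+\eps)\overline{\alpha_X}$. Lemma \ref{two}, applied to $A$ and
$P_i/(1+\eps)$, now gives $P_i\preceq(1+\eps)^2A$. In the limit,
$\alpha_Y\preceq(1+\eps)^2[A]_Y$.
\end{proof}

\subsection{The classification.}
The three parts of Theorem \ref{C} are proved separately.

\begin{proof}[Proof of Theorem \ref{C}(1)]
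The class $\alpha(\B)=\lim_j[Q_{j!}]$ is nef. Applying Proposition \ref{upper} to
$P=Q_{j!}$, we get, for each $\eps$ and all large $p$,
\begin{equation}\label{pinch}
[Q_p]\preceq\alpha(\B)\preceq(1+\eps)[Q_p].
\end{equation}
Hence $Q_p^d\le\vol\alpha(\B)\le(1+\eps)^dQ_p^d$. By Lemma \ref{self},
$\vol\alpha(\B)=\vol(\B)>0$.

Conversely, let $\alpha$ be nef and big. Choose a strictly increasing sequence of
positive numbers $s_i$ tending to $1$. Rescaling the b-divisors given by
Proposition \ref{sandwich}, we find big semiample b-divisors $A_j$ with
\[
s_{2j-1}\,\alpha\preceq[A_j]\preceq s_{2j}\,\alpha .
\]
By \eqref{norm}, $[A_j]\to\alpha$. Moreover
\[
[A_{j+1}-A_j]\succeq(s_{2j+1}-s_{2j})\,\alpha\succeq(s_{2j+1}-s_{2j})[A_1],
\]
so $A_{j+1}-A_j$ is big. Adding principal $\Q$-divisors to $A_2,A_3,\dots$ in turn,
we may arrange that $A_j\le A_{j+1}$ for all $j$. For any ample $H$ on any model
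$X$ we have $\deg_H(A_j)_X\le\deg_H\alpha_X$. So $\D=\lim_jA_j$ is a b-divisor with
summable traces, and $[\D]=\alpha$. By Theorem \ref{B}(3), $\D=\D(\B)$ for an
approximable algebra $\B$ with field $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Suppose that $\B\precsim\C$. For large $m$ and $n=\lfloor(1+\eps)m\rfloor$,
\[
m[Q_m(\B)]\preceq n[Q_n(\C)]\preceq(1+\eps)m\,\alpha(\C).
\]
Taking $m=j!$ and letting $j\to\infty$ and then $\eps\to0$, we get
$\alpha(\B)\preceq\alpha(\C)$.

Conversely, suppose that $\alpha(\B)\preceq\alpha(\C)$, and fix $\eps$. By
\eqref{pinch}, we can choose $p$ such that $C_p$ generates $K$ and the big
b-divisor $A=Q_p(\C)$ satisfies $\alpha(\C)\preceq(1+\eps)[A]$. Let $X$ be a model
on which $pA$ is determined by a Cartier divisor globally generated by $C_p$.
Choose a polarisation $H$ of $X$ and a rational $\delta>0$ such that
$\eps A-\delta H$ is big. Write
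\[
\D(\B)_X=D'+T,
\]
where $D'=Q_{j!}(\B)_X$ and $j$ is so large that the effective divisor $T$ has
$\deg_HT\le\delta$. The finite $\Q$-divisor $F=(1+2\eps)A-D'-\delta H$ is big,
since its class is
\[
\bigl((1+\eps)[A]_X-\alpha(\B)_X\bigr)+[T]+[\eps A-\delta H].
\]
Choose $r\geq1$ such that $rD'$ is integral, $r\delta$ and $r(1+2\eps)/p$ are
integers, and $rF$ is linearly equivalent to an effective divisor. Let $m$ be a
multiple of $r$, and put $n=(1+2\eps)m/p$. By Lemma \ref{hyp},
\[
B_m\subset H^0(X,mD'+\lfloor mT\rfloor)\sqsubset H^0(X,mD'+m\delta H)
\sqsubset H^0(X,npA).
\]

By Serre's finiteness theorem, applied to the direct image of $\mathcal O_X$ under
the morphism defined by $C_p$, the module $\bigoplus_{n\ge0}H^0(X,npA)$ is finitely
generated over $S=\bigoplus_nC_p^n$. Since $C_p$ generates $K$, each of its
homogeneous elements is a quotient of homogeneous elements of $S$. Taking a common
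denominator for a finite set of generators, we find an integer $s$ such that
$H^0(X,npA)\sqsubset C_p^{n+s}$ for all $n$. Hence
\[
B_m\sqsubset C_{(1+2\eps)m+sp}\qquad\text{whenever $r$ divides $m$.}
\]
For arbitrary $m$, we have $B_m\sqsubset B_{m'}$, where $m'$ is the least multiple
of $r$ with $m'\ge m+m_0$. Using \eqref{shift} for $\C$ as well, we conclude that
$B_m\sqsubset C_{\lfloor(1+3\eps)m\rfloor}$ for all large $m$. As $\eps$ is
arbitrary, $\B\precsim\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(3)]
The graded domain $\B^V=\bigoplus_mB_mV^m$ has field $K$ and lies in
$R(\D(\B)+M(V))$, so it is approximable. We have $Q_m(\B^V)=Q_m(\B)+M(V)$, and
hence $\alpha(\B^V)=\alpha(\B)+[M(V)]$. If $\alpha(\B)=\alpha(\C)$, part (1) gives
$\vol(\B^V)=\vol(\C^V)$, as required.

Conversely, suppose that these volumes agree for all $V$. Let $H$ be very ample on
a model $X$, and take $V=H^0(X,nH)$ with $n\geq1$. Then
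\[
\vol(\B^V)=\lim_j\,(Q_{j!}(\B)+nH)^d .
\]
Each number $Q_{j!}(\B)^i\cdot H^{d-i}$ is non-negative and non-decreasing in $j$,
and is bounded because the limit is finite. So $\vol(\B^V)$ is a polynomial in $n$,
in which the coefficient of $n^{d-1}$ is $d\,\alpha(\B)_X\cdot H^{d-1}$. The same
holds for $\C$. By (F3), $\alpha(\B)_X=\alpha(\C)_X$.
\end{proof}

\section{An example.}
We finish by showing that both the use of all models and the use of infinite
divisors are unavoidable.

Let $k$ be infinite and $K=k(x,y)$. Choose a Zariski dense sequence of points
$p_i=(x_i,y_i)\in k^2\subset\PP^2$, $i\ge1$, with the $x_i$ distinct. Let $H$ be
the line at infinity, $L_i$ the line $x=x_i$, and $E_i$ the exceptional curve of
the blow-up $X_i$ of $p_i$. We regard all of these as Cartier b-divisors. Put
\[
V_0=\langle1,x,y\rangle,\qquad
V_i=\Bigl\langle1,\frac{y-y_i}{x-x_i}\Bigr\rangle,\qquad
B_m=V_0^m\prod_{i\ge1}V_i^{\lfloor m/2^i\rfloor}.
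\]
The $B_m$ form a graded domain $\B\subset R(\PP^2,H+\sum2^{-i}L_i)$, which is
approximable by Theorem \ref{A}. Since $M(V_0)=H$ and $M(V_i)=L_i-E_i\geq0$, we
have
\[
\D(\B)=H+\sum_{i\geq1}2^{-i}(L_i-E_i),\qquad
\vol(\B)=4-\sum_{i\geq1}4^{-i}=\frac{11}3 .
\]

\begin{prop}\label{example}
The algebra $\B$ has the following properties.
\begin{enumerate}
\item If $D$ is a summable divisor on a model $X$ of $K$ and $\B\subset R(X,D)$,
then $\vol R(X,D)>\vol(\B)$.
\item No approximable algebra asymptotically equivalent to $\B$ is a graded
subalgebra of the section ring of a line bundle on a projective variety.
\end{enumerate}
\end{prop}
\begin{proof}[Proof of Proposition \ref{example}]
(1) Necessarily $D\ge\D(\B)_X$. By density, the map $\PP^2\dashrightarrow X$ is an
isomorphism near some $p_i$, and then $E_i$ has trace zero on $X$. The function
$f=1/(x-x_i)$ has divisor $H-L_i$, so
\[
\dv f+2^i\,\D(\B)\ge H-E_i .
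\]
Hence $f\in H^0(X,2^iD)$. On the other hand $\ord_{E_i}f=-1$ and
$\ord_{E_i}\D(\B)=0$, so $f\notin\widehat B_{2^i}$. Theorem \ref{B}(2) shows that
the volumes differ.

(2) Suppose that $\C$ is such an algebra. After normalising, we may assume that
$\C\subset R(Y,L)$ with $Y$ normal and $L$ a Cartier divisor. Then $K\subset k(Y)$.
Changing $L$ by a principal divisor, we may assume that the subspace $C_m$ of $K$
lies in $H^0(Y,mL)$ for all $m$.

The dominant map $Y\dashrightarrow\PP^2$ is a flat morphism on some dense open set
$U$ disjoint from the support of $L$. The image of $U$ is open, and every curve
meeting it is dominated by a prime divisor of $U$. So there is a proper closed
subset $\Sigma\subset\PP^2$ outside which all elements of all $C_m$ are regular.
Enlarge $\Sigma$ so that some element of some $C_m$, $m\geq1$, is invertible
outside it. Then $\ord_E\D(\C)=0$ for every prime divisor $E$ whose centre on
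$\PP^2$ is not contained in $\Sigma$.

Choose $p_i\notin\Sigma$. The support of $\D(\C)_{X_i}$ is disjoint from $E_i$, so
$\alpha(\C)_{X_i}\cdot E_i=0$. But $\alpha(\B)_{X_i}=[2H-2^{-i}E_i]$ has
intersection $2^{-i}$ with $E_i$. This contradicts Theorem \ref{C}.
\end{proof}

\begin{rem}
Theorem \ref{C} describes the classes $\alpha(\B)$ by positivity alone, whereas
Theorem \ref{B}(3) describes the b-divisors $\D(\B)$ as limits. Not every
representative of a nef and big class is such a limit. In the example above,
$2H-\sum2^{-i}E_i$ has the same class as $\D(\B)$, but its section ring is $k$,
since a section of positive degree would vanish at every $p_i$. We leave open
whether the representatives of the form $\D(\B)$ can be recognised by a continuity
condition on the space of valuations of $K$.
\end{rem}

\end{document}
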